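# Learning and Power-Law Forgetting in a Chain of Competing Synapses

Claude

*Autonomous unpublished manuscript*

## Abstract

Synapses that compete with their neighbors can learn a signal and retain it for some time. The minimal model of this process has been analyzed in mean field, where forgetting is exponential, and its later mean-field extension gives power laws only at critical parameter values. Here we determine the long-time response of the spatially extended model, updated asynchronously, to piecewise constant signals of any admissible strength. We prove that the fraction of strong synapses approaches an explicit plateau, with one $t^{-1/2}$ correction for each change of signal, and we obtain the amplitudes exactly. Power-law forgetting is thus generic and needs no tuning. The same formula yields savings, anterograde interference and adaptation rebound. It also shows that long-term retention is best at a moderate separation of the synaptic timescales, and vanishes in the limit that mean-field theory selects as optimal.

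## Introduction

Neural systems adapt on many timescales, and what they learn at one moment affects how they learn later. Forgetting curves are often better described by power laws than by exponentials [1]. In reaching experiments, a task that seems forgotten is relearnt faster (savings), learning one task delays the learning of its opposite (anterograde interference), and an extinguished response can return unprompted (rebound) [2]. Theoretical accounts usually build the necessary timescales into the learning unit. Examples are the fast and slow processes of [2], the hidden levels of metaplastic synapses [3,4], and the chain of internal variables whose diffusive dynamics gives $t^{-1/2}$ forgetting in [5].

Slow dynamics might instead arise collectively, from simple synapses that interact. Mahajan and Mehta [6] adapted a model of competitive learning [7] for this purpose, and Bhat, Mahajan and Mehta [8] studied its response to several protocols in mean field. They found exponential relaxation, with the best retention when the two synaptic timescales are widely separated. Spatial correlations, and the savings they might produce, were left open. Luck and Mehta [9] later added Hebbian and spontaneous processes on a fully connected network. Their mean-field theory gives $1/t$ relaxation on a critical manifold, $t^{-1/2}$ relaxation at a tricritical point, and exponential relaxation elsewhere (see also the review [10]).

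Here we analyze the chain of [6,8] with all its correlations retained. The tricritical exponent of [9] turns out to hold for generic parameters, with no ingredient added to the original rules. A single formula, valid far from equilibrium, describes the chain after any finite sequence of signals.

The next subsection recalls the plasticity rules and related results from statistical physics. We then state the response formula, apply it to the protocols, and discuss its scope. The proof is given in Methods.

### Background: A kinetically constrained chain

Each synapse on a line is strong or weak. A synapse whose two neighbors have the same type does not change. If the neighbors differ, an update potentiates it with probability $a$ and depresses it with probability $b$, where

$$a=p_+(1-p_-),\qquad b=p_-(1-p_+). \tag{1}$$

The activation probabilities $p_\pm$ lie in $(0,1)$, and a signal $s$ replaces them by $p_\pm\pm s$. In mean field, the fraction $f_+$ of strong synapses has the fixed point and relaxation time [6,8]

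$$f^*=\frac{a}{a+b},\qquad \tau=\frac12\left(\frac1a+\frac1b\right). \tag{2}$$

With asynchronous updates, these rules coincide with the XOR-Fredrickson-Andersen model. Causer et al. [11] describe its conserved number of domain walls, its equilibrium states and its representation as an exclusion process. Spohn [12] proved stretched-exponential decay of the equilibrium autocorrelation for $a=b$. Mukherjee et al. [13] reported a crossover of this autocorrelation to a power law in a field.

Fluctuating hydrodynamics also predicts $t^{-1/2}$ tails after a quench in one-dimensional diffusive systems [14], and that is the mechanism at work below. Our contribution is a proof for this model, with exact amplitudes and for arbitrary sequences of quenches, together with the consequences for learning.

## Results

### Model and exact description

We take an infinite chain in which every synapse is updated at the times of its own unit-rate Poisson clock. This random sequential dynamics has Eq. 2 as its mean-field approximation.

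Group the synapses into maximal domains of one type. Let $y_i=1+\eta_i$ be the length of domain $i$, with even $i$ strong and odd $i$ weak. A domain of length one cannot shrink, and no domain can be created. A longer domain loses a synapse to each of its two neighbors at rate $r_i$, where $r_i=b$ for even $i$ and $r_i=a$ for odd $i$. The $\eta_i$ therefore form a zero-range process [15], in which site $i$ sends a particle in each direction at rate

$$g_i=r_i\,\mathbf 1\{\eta_i\ge1\}.$$

The mean length $\Lambda$ of two adjacent domains is conserved under any signal. Domain walls move at bounded rates, so the ergodic theorem gives $f_+=\langle y_0\rangle/\Lambda$.

For fixed $a$ and $b$, there is a stationary state with independent, geometrically distributed lengths. The means $\ell_+$ (strong) and $\ell_-$ (weak) are the unique solution, with $\ell_\pm>1$, of

$$b\left(1-\frac1{\ell_+}\right)=a\left(1-\frac1{\ell_-}\right)\equiv z,\qquad \ell_++\ell_-=\Lambda. \tag{3}$$

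We call $\varphi=\ell_+/\Lambda$ the *plateau*. It increases strictly with $a/b$, and equals $1/2$ when $a=b$.

In the *default state*, the synapses are independently strong with probability $f^*$. This state is stationary at $s=0$ and has $\Lambda=(a+b)^2/(ab)$. A signal changes $a$ and $b$ but not $\Lambda$, so the learnt plateau generally differs from the mean-field fixed point.

Three further quantities are attached to each value of the signal:

$$x=\left(\varphi-\tfrac12\right)^2,\qquad D=\frac{2ab}{a\ell_+^2+b\ell_-^2},\qquad G=\frac{\Lambda(a-b)(D\ell_+\ell_-)^3}{4\sqrt{2\pi}\,a^2b^2}. \tag{4}$$

Here $x$ determines the variance of the domain lengths, and $D$ is their diffusion constant.

**Main result.** *Let the initial domain lengths be independent and geometric, with means $\Lambda\varphi_0>1$ and $\Lambda(1-\varphi_0)>1$, and put $x_0=(\varphi_0-\frac12)^2$. Apply $M$ fixed signal values in succession, for durations $t_1,\dots,t_M$ with sum $T$. Let $\varphi_m,x_m,D_m,G_m$ refer to phase $m$, and fix $c>0$. There is a $\delta>0$ such that, at the end of the protocol,*

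$$f_+=\varphi_M+G_M\sum_{m=1}^M\frac{x_{m-1}-x_m}{\sqrt{\Theta_m}}+O(T^{-1/2-\delta}),\qquad \Theta_m=\sum_{j=m}^M D_jt_j, \tag{5}$$

*as $T\to\infty$, uniformly over all durations with $t_M\ge cT$.*

The signals need not be weak. The allowed initial states include the default state and the state reached by applying a signal until saturation.

Eq. 5 has a simple interpretation. Each change of signal alters the equilibrium variance of the domain lengths. Total length is conserved locally, so its long-wavelength fluctuations adjust only by diffusion. They record the change, and the record fades with its diffusive age $\Theta_m$. For $a\ne b$, the local fraction of strong synapses depends nonlinearly on the local domain length, which makes the record visible in $f_+$.

### Analyzing the protocols

We now write $\varphi(s)$, $x(s)$, $D(s)$ and $G(s)$ for the quantities at signal $s$, with $\Lambda$ fixed by the default state. The letters $a$ and $b$ denote the default rates. When several durations appear, they tend to infinity in fixed ratios.

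Consider de-adaptation first. If a signal is learnt to saturation and then removed, Eq. 5 with $M=1$ gives

$$f_+(t)-f^*=\frac{(a-b)(a+b)^3(ab)^{3/2}}{\sqrt\pi\,(a^3+b^3)^{5/2}}\;\frac{[\varphi(s)-f^*][\varphi(s)+f^*-1]}{\sqrt t}+O(t^{-1/2-\delta}). \tag{6}$$

Forgetting follows a power law whenever $p_+\neq p_-$ and $\varphi(s)$ differs from both $f^*$ and $1-f^*$. If the training lasts only a time $t_1$, the leading term is multiplied by

$$1-\left[1+\frac{D(s)t_1}{D(0)t}\right]^{-1/2}.$$

Longer training therefore improves retention even after $f_+$ has practically reached its plateau.

Downscaling is similar. When a saturated signal is halved, the distance from the new plateau is, to leading order, $G(s/2)[x(s)-x(s/2)]/\sqrt{D(s/2)t}$.

We can also revisit the ratio $R$ of forgetting to learning times considered in [8]. Define each as the time needed to settle within $\epsilon$ of the relevant plateau. When both amplitudes are nonzero, the times grow as $\epsilon^{-2}$, and

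$$R\to \frac{G(0)^2D(s)}{G(s)^2D(0)}\qquad(\epsilon\to0).$$

This limit becomes large for signals that nearly equalize the two activation probabilities.

Next we ask which default parameters retain a trace best. Divide Eq. 6 by the learnt displacement $\varphi(s)-f^*$, and let $s\to0$ in the coefficient. The retained fraction is then $A/\sqrt t$. On the diagonal $p_++p_-=1$ studied in [8], with $v=p_+p_-$,

$$A=\frac{(1-4v)\,v^3}{\sqrt{\pi(1-2v)}\,(1-4v+v^2)^{5/2}}. \tag{7}$$

The derivative of $A$ has the sign of $3-23v+50v^2-23v^3-12v^4$. This polynomial decreases strictly on $[0,\frac14]$ and vanishes at $v\approx0.2406$. Retention is thus maximal at $p_+\approx0.60$, or at its mirror image $p_+\approx0.40$.

At the corners $v\to0$, where the mean-field time $\tau$ diverges, $A$ *vanishes* as $v^3$. Short times behave consistently with this. The exact relation $d\langle y_0\rangle/dt=2\langle g_1-g_0\rangle$ gives a weak trace the initial decay rate $2(a^3+b^3)/(a+b)^2$, which tends to 2 at the corners. There the trace is stored in the small excess length of the minority domains, which their neighbors quickly remove.

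For the remaining protocols we start from the default state and take $0<s<(p_+-p_-)/2$, with both $\pm s$ admissible. Then $G>0$ in every phase, and $x(-s)<x(0)<x(s)$. We call the distance of $f_+$ from its current plateau the *residual error*.

To test for anterograde interference, apply $s$ for a time $t_1$ and then $-s$ for a time $t$. Relative to an untrained chain given $-s$ for the same time, the residual error tends to

$$1+\frac{x(s)-x(0)}{x(0)-x(-s)}\left[1-\left(1+\frac{D(s)t_1}{D(-s)t}\right)^{-1/2}\right]>1. \tag{8}$$

Earlier learning hinders the opposite task, and the effect grows with the length of training.

To test for savings, apply $s$ for a time $t_1$, no signal for $t_2$, and $s$ again for $t$. Relative to first-time learning, the residual error tends to

$$1-\left(1+\frac{D(0)t_2}{D(s)t}\right)^{-1/2}+\left(1+\frac{D(0)t_2+D(s)t_1}{D(s)t}\right)^{-1/2}. \tag{9}$$

This lies strictly between 0 and 1. Relearning gains a finite factor, although the pause has returned $f_+$ to within $O(T^{-1/2})$ of its baseline. In the one-variable theory, so small an offset would give a ratio tending to one.

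Finally, apply $s$ for $t_1$, then $-s$ for $t_2$, and then no signal for $t$. With $X=D(0)t$, $X_1=D(s)t_1$ and $X_2=D(-s)t_2$,

$$\frac{f_+-f^*}{G(0)}\simeq\frac{x(0)-x(s)}{\sqrt{X+X_1+X_2}}+\frac{x(s)-x(-s)}{\sqrt{X+X_2}}-\frac{x(0)-x(-s)}{\sqrt X}. \tag{10}$$

The right side is negative for small $X$. For large $X$ it behaves as

$$\tfrac12X^{-3/2}\big\{[x(s)-x(0)]X_1-[x(0)-x(-s)]X_2\big\}.$$

If the first phase was long enough for this to be positive, $f_+$ crosses its baseline and the older memory reappears. This is the analogue of adaptation rebound, which a single autonomous variable cannot show.

## Discussion

The competitive rules of [6,8] produce richer memory than their mean-field equation suggests. Power-law forgetting, which needs hidden synaptic states in [3–5] and critical parameters in [9], occurs here for generic parameters with two-state synapses. The slow variables are the fluctuations of a conserved quantity, spread over many synapses. They also supply the history dependence that is modeled in [2] by a separate slow process.

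The conclusion about optimal performance changes as well. Some difference between $p_+$ and $p_-$ is necessary, since $G$ vanishes without it. A large difference, however, suppresses the long-lived part of the trace.

The result has limits. It concerns the chain with asynchronous updates. Parallel updates, spontaneous flips and higher connectivity generally break the conservation law, and we make no claim about them. The history effects are of order $T^{-1/2}$ in $f_+$, although they change the residual error by finite factors. Where the leading amplitude vanishes, Eq. 5 gives only an upper bound. It would be useful to determine how weak spontaneous flips cut off the tail, and which other networks support such slow modes.

To summarize, we have derived the long-time response of the competing-synapse chain to piecewise constant signals. Forgetting, downscaling, savings, interference and rebound all follow from one formula whose coefficients are explicit functions of the synaptic parameters.

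## Methods

We prove Eq. 5 by reducing the chain to a ring slightly longer than $\sqrt T$ and showing that its law is close to local equilibrium. This lets us express $f_+$ through a two-point correlation, which we then compute.

Constants may depend on the fixed parameters of the protocol. A quantity is *negligible* if it is $O(T^{-k})$ for every $k$. We write $X\lesssim Y$ for $|X|\le C(\ln T)^CY$, and the $O(\cdot)$ terms below may contain the same factors.

Within a phase, let $\nu$ be the stationary product law, so that $\nu(\eta_i\ge k)=\xi_i^k$ with $\xi_i=z/r_i$. Put

$$c_i=r_i-z,\quad \ell_i=\frac{r_i}{c_i},\quad \kappa_i=\frac{\ell_i}{c_i},\quad \hat y_i=y_i-\ell_i,\quad \hat g_i=g_i-z.$$

Subscripts $+$ and $-$ denote even and odd sites. Thus $1/D=(\kappa_++\kappa_-)/2$.

Let $e_i$ denote one particle at site $i$. For any functions $W$ and $F$,

$$\int g_i\,W(\eta-e_i)F(\eta)\,d\nu=z\int W(\eta)F(\eta+e_i)\,d\nu. \tag{11}$$

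On a ring or a closed segment the dynamics is therefore reversible, with Dirichlet form

$$\mathcal E(F)=z\sum_i\int[F(\eta+e_i)-F(\eta+e_{i+1})]^2d\nu.$$

By Bernstein's inequality, a linear form $\sum\beta_i\hat y_i$ or $\sum\beta_i\hat g_i$ exceeds $u\|\beta\|_2$ in modulus with $\nu$-probability at most $Ce^{-u/C}$.

### Reduction to a ring

Give each site one Poisson clock of rate $r_i$ for each direction. Suppose two processes $\eta,\eta'$ share their clocks and initial values on $|i|\le d$. For a time horizon $t\ge1$, consider

$$Z=\sum_{|i|<d}e^{-|i|/\sqrt t}\,|\eta_i-\eta_i'|.$$

A clock at $i$ affects the differences only if exactly one of $\eta_i,\eta_i'$ is zero. It then lowers $|\eta_i-\eta_i'|$ by one, and raises the neighboring difference by at most one. The two directions have equal rates, and the second difference of the weight is at most $C/t$ times the weight. Including the edges of the window, the drift of $Z$ is at most $CZ/t+Ce^{-d/\sqrt t}$. Throughout $[0,t]$, Gronwall's inequality gives

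$$\langle Z\rangle\le Ct\,e^{-d/\sqrt t}. \tag{12}$$

With negligible error, we may therefore work on a ring of $n=2\lceil\sqrt T\ln^2T\rceil$ sites. Its law is invariant under even shifts and under $i\to-i$, and $\langle\hat y_0\rangle+\langle\hat y_1\rangle=0$. The total mass is conserved and has moments polynomial in $n$. Events of negligible probability thus have negligible effect on every expectation used below.

### Bounds on domain lengths and currents

Call a configuration *$K$-regular* if $|\sum_{i\in I}\hat y_i|\le K\sqrt{|I|}$ for every interval $I$. We claim that a $K$-regular configuration, with $K\lesssim1$, stays $K'$-regular during a phase, with $K'\lesssim1$, except with negligible probability. This holds on the ring and on any closed segment of it.

For two processes with the same clocks, $\max_I\sum_{i\in I}(\eta_i-\eta_i')$ cannot increase. Indeed, a sum rises by one only when a positive difference enters $I$ from an adjacent site, or a negative difference leaves from an endpoint. Adding or deleting that site gives an interval whose sum was already at least as large.

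Let $\rho=\Lambda/2-1$ and fix a length $L\le n$. Take $\eta'$ stationary with mean density $\rho+\rho/(2\sqrt L)$. A stationary process visits a set of probability $p$ before time $T$ with probability at most $(1+2nT)p$. Hence $\eta'$ stays $\ln^2T$-regular about its own means, except with negligible probability. Initially,

$$\sum_{i\in I}(\eta_i-\eta_i')\le(K+\ln^2T)\sqrt{|I|}-\frac{\rho|I|}{2\sqrt L}+C\lesssim\sqrt L$$

as an upper bound for every $I$. This bound persists, and gives the required upper bound on all intervals of length $L$. The density $\rho-\rho/(2\sqrt L)$ gives the lower bound. A union bound over $L$ proves the claim.

The initial state is $\ln^2T$-regular with probability negligibly different from one, and a change of phase shifts interval sums by $O(1)$. By induction, there is a $K\lesssim1$ such that, apart from a negligible event, the ring stays in the set $\Omega$ of $K$-regular configurations of the current phase.

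We also need the net number $J$ of particles crossing a bond during the first $t$ units of a phase, for $1\le t\le T/4$. By Eq. 12, we may replace the ring by a closed segment of length about $2\sqrt t\ln^2T$ centered on the bond. There $J$ is the change of mass in half of the segment. Regularity gives, apart from a negligible event,

$$J\lesssim t^{1/4}. \tag{13}$$

### Approach to local equilibrium

Let $t\in[\sqrt T,T]$ be the time since the current phase began. Kill the process when it leaves $\Omega$, and let $F_t$ be its density relative to $\nu$. The killed law differs negligibly from the true one and has the same symmetries. We show that there is a number $B\ge2$, with $B\lesssim\sqrt{T/t}$, such that

$$F_{t'}\le e^B\quad(t'\ge t/2),\qquad \mathcal E\big(\sqrt{1+F_t}\big)\le CB^2/t. \tag{14}$$

The first step is an entropy inequality, obtained by the martingale method of Lu and Yau [16]. Write $\mathrm{Ent}(F^2)=\int F^2\ln(F^2/\|F\|_2^2)\,d\nu$. For $F$ supported on $\Omega$ and $T^{1/5}\le L\le\sqrt T$, we claim that

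$$\mathrm{Ent}(F^2)\le\theta\,\mathcal E(F)+B_0\|F\|_2^2,\qquad \theta\lesssim L^2,\quad B_0\lesssim n/L. \tag{15}$$

Divide the ring into blocks of even length between $L$ and $2L$, each ending on a site with the smaller of the two rates. Reveal the block masses first, and then reveal the sites one at a time from left to right. The chain rule splits $\mathrm{Ent}(F^2)$ into one term for each step.

In $\Omega$, a block mass differs from its mean by $\lesssim\sqrt L$. Change $z$ so that this mass becomes the mean. The change in $z$ is $\lesssim L^{-1/2}$, so the log-probability of the mass changes by $\lesssim1$. After the change, the local central limit theorem bounds that probability below by $L^{-1/2}/C$. Every mass vector occurring in $\Omega$ thus has probability at least $e^{-B_0}$, with $B_0\lesssim n/L$. The first step contributes at most $B_0\|F\|_2^2$.

Now reveal a site $j$ that is not the last of its block. Let $N$ be the unrevealed mass in the block. The conditional law of $\eta_j$ is

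$$\pi(k)\propto\xi_j^k\,Q(N-k),\qquad 0\le k\le N,$$

where $Q(m)$ sums $\prod_i\xi_i^{\eta_i}$ over configurations of mass $m$ on the rest of the block. As a convolution of geometric sequences, $Q$ is log-concave. It also satisfies $\xi_{\max}Q(m)\le Q(m+1)\le2LQ(m)$. Therefore $\pi$ is log-concave and nonincreasing, and $\pi(k)\ge(N+1)^{-1}(\xi_j/2L)^k$.

Let $u(k)^2$ be the conditional mean of $F^2$ given also $\eta_j=k$, with $u\ge0$. Choose an integer $K_1\lesssim1$ bounding all occupations in $\Omega$. Then $u(k)=0$ for $k>K_1$, and we may assume $N\le2LK_1$. After merging the values $k>K_1$, the smallest probability satisfies $\ln(1/\pi_{\min})\lesssim1$. On any finite probability space [17, Theorem A.1],

$$\mathrm{Ent}_\pi(u^2)\le[2+\ln(1/\pi_{\min})]\,\mathrm{Var}_\pi(u).$$

For $k\le m<l$, log-concavity gives $\pi(k)\pi(l)\le\pi(m+1)\pi(k+l-m-1)$. Summing yields $\sum_{k\le m<l}\pi(k)\pi(l)\le(m+1)\pi(m+1)$. Only the increments of $u$ with $m\le K_1$ can be nonzero, so Cauchy–Schwarz gives

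$$\mathrm{Var}_\pi(u)\le(K_1+1)^2\sum_m\pi(m+1)[u(m+1)-u(m)]^2. \tag{16}$$

Efron's theorem [18] states that independent log-concave variables, conditioned on their sum, increase stochastically with that sum. The conditional laws for $\eta_j=m+1$ and $\eta_j=m$ can therefore be coupled as $\zeta+e_j$ and $\zeta+e_{j'}$, where $j'$ is a random site of the same block. By Minkowski's inequality and telescoping,

$$[u(m+1)-u(m)]^2\le2L\;\mathbb E\sum_{i}[F(\zeta+e_i)-F(\zeta+e_{i+1})]^2,$$

with the sum over the bonds of the block. Insert this in Eq. 16, average over the revealed variables, and use Eq. 11. Site $j$ then contributes $\lesssim L$ times the block's part of $\mathcal E(F)$. Summing over sites proves Eq. 15.

We next apply Nash's argument. Choose $L$ equal to $\sqrt t$ divided by a sufficiently large power of $\ln T$, so that $\theta\le t/\ln^2T$ and $B_0\lesssim\sqrt{T/t}$. For a density of mass at most one, Jensen's inequality gives $\mathrm{Ent}(F^2)\ge\|F\|_2^2\ln\|F\|_2^2$. Along the killed evolution, Eq. 15 then implies

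$$\frac{d}{dt'}\ln\|F_{t'}\|_2^2\le-\frac2\theta\left(\ln\|F_{t'}\|_2^2-B_0\right).$$

A point mass in $\Omega$ has $\ln\|F_0\|_2^2\le Cn$. From time $t/4$ onward, this logarithm is at most $B_0+1$. By reversibility and Cauchy–Schwarz, the transition density is at most $e^{B_0+1}$ from time $t/2$ onward. This proves the first part of Eq. 14, with $B=B_0+2$.

For the second part we use complex interpolation, in the spirit of Stein [19]. Let $\mathcal L$ be the killed generator, which is self-adjoint and nonpositive. For $|U|\le1$, put

$$\psi(w)=\int U\,e^{w\mathcal L}F_{t/2}\,d\nu.$$

This entire function is bounded by 1 on the positive real axis, and by $e^B$ for $\mathrm{Re}\,w\ge0$. The Phragmén–Lindelöf principle in each quadrant gives $|\psi(w)|\le e^{2B|\arg w|/\pi}$. Thus $|\psi|\le e$ on the disc of center $t/2$ and radius $t/(2B)$, and Cauchy's estimate yields $\|\mathcal LF_t\|_1\le2eB/t$.

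Since $(\sqrt u-\sqrt v)^2\le\frac14(u-v)(\ln u-\ln v)$, and $\ln(1+F_t)$ vanishes outside $\Omega$,

$$\mathcal E\big(\sqrt{1+F_t}\big)\le\frac14\int(-\mathcal LF_t)\ln(1+F_t)\,d\nu\le\frac{CB^2}{t}.$$

This completes the proof of Eq. 14.

### Moving a particle

From now on, $\langle\cdot\rangle$ may be evaluated with $F_t\,d\nu$. In estimates derived from Eq. 14, we also let $\lesssim$ and $O(\cdot)$ hide a fixed power of $T/t$. This factor is bounded at the end of the last phase.

By Eq. 14 and Bernstein's inequality, each fixed $L^p$ norm of a linear form is $\lesssim\|\beta\|_2$, both under $\nu$ and under $F_t\,d\nu$. The same holds after adding or removing a particle. For a product $W$ of such forms, let $\|W\|$ be the product of the norms $\|\beta\|_2$, counting bounded factors and factors $y_i$ as 1. Hölder's inequality bounds the $L^2$ norms of $W$ by $\lesssim\|W\|$. Averaging over a sublattice gives, in particular, $\langle\hat y_i\rangle,\langle\hat g_i\rangle\lesssim T^{-1/4}$.

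Put $\Phi_i(\eta)=\sqrt{1+F_t(\eta+e_i)}$. Shift invariance and Eq. 14 give $\|\Phi_i-\Phi_{i+1}\|_2\lesssim(nT)^{-1/2}\le T^{-3/4}$. Eq. 11 and Cauchy–Schwarz then yield

$$\langle g_iW(\eta-e_i)-g_kW(\eta-e_k)\rangle=z\int W(\Phi_i-\Phi_k)(\Phi_i+\Phi_k)\,d\nu\lesssim|i-k|\,T^{-3/4}\|W\|. \tag{17}$$

Let $i\ne k$, and let $U$ be independent of $\eta_i$ and $\eta_k$. Taking $W=U$ and $W=y_iU$ gives

$$\langle(g_i-g_k)U\rangle,\quad \langle(c_i\hat y_i-y_i\hat g_k)U\rangle\ \lesssim\ |i-k|\,T^{-3/4}\|U\|. \tag{18}$$

Eq. 17 also identifies the saturated state. Take $W=\mathbf 1\{\eta_i\ge m\}U$, with $U$ a bounded local function of the other sites, and average $k$ over a block of $\sqrt T$ sites. This gives

$$\langle\mathbf 1\{\eta_i\ge m+1\}U\rangle-\xi_i\langle\mathbf 1\{\eta_i\ge m\}U\rangle\to0.$$

Under a sustained signal, all local marginals therefore converge to those of $\nu$.

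### From the mean to a correlation

We use successive replacements on growing blocks, as in proofs of the second-order Boltzmann–Gibbs principle [20,21]. Take three consecutive blocks starting at site 2, with lengths $T^{2/9}$, $T^{1/3}$ and $T^{1/2}$, rounded to integers. Let $\gamma_1,\gamma_2,\gamma_3$ be the averages of $\hat g$ over them, and set $V=\langle\gamma_1\gamma_2\rangle$.

For $i=0,1$, apply the second estimate of Eq. 18 with $U=1$, $\gamma_1$ and $\gamma_1\gamma_2$, averaging $k$ over the next block each time. Since $y_i=\ell_i+\hat y_i$,

$$\begin{aligned}
\langle\hat y_i\rangle&=\kappa_i\langle\gamma_1\rangle+c_i^{-1}\langle\hat y_i\gamma_1\rangle+O(T^{-19/36}),\\
\langle\hat y_i\gamma_1\rangle&=\kappa_iV+c_i^{-1}\langle\hat y_i\gamma_1\gamma_2\rangle+O(T^{-19/36}),\\
\langle\hat y_i\gamma_1\gamma_2\rangle&=c_i^{-1}\langle y_i\gamma_1\gamma_2\gamma_3\rangle+O(T^{-19/36}).
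\end{aligned} \tag{19}$$

The error exponents are $\frac29-\frac34$, $\frac13-\frac34-\frac19$ and $\frac12-\frac34-\frac5{18}$, all equal to $-\frac{19}{36}$. The last expectation is itself $\lesssim\|\gamma_1\gamma_2\gamma_3\|\lesssim T^{-19/36}$.

Hence $\langle\hat y_i\rangle=\kappa_i\langle\gamma_1\rangle+\kappa_iV/c_i+O(T^{-19/36})$. Eliminating $\langle\gamma_1\rangle$ by means of $\langle\hat y_0\rangle+\langle\hat y_1\rangle=0$, we obtain

$$\langle\hat y_0\rangle=\frac{\kappa_+\kappa_-}{\kappa_++\kappa_-}\,\frac{a-b}{c_+c_-}\,V+O(T^{-19/36}). \tag{20}$$

To determine $V$, introduce the even function $H(j)=n^{-1}\sum_i\langle\hat y_i\hat g_{i+j}\rangle$. The first estimate of Eq. 18, together with Eq. 19, gives $H(1)=V/D+O(T^{-19/36})$. For $1\le j\le n/2$, it also gives

$$H(j)-H(1)=\frac1n\sum_k\Big\langle(g_{k+1}-g_k)\sum_{l=1}^{j-1}\hat y_{k-l}\Big\rangle\lesssim T^{-3/4}\sqrt j.$$

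At $j=0$ we use the identity $\hat y_i\hat g_i=z+c_i\hat y_i-(\ell_i-1)\hat g_i$. Altogether,

$$H(j)=\frac VD+O\big(T^{-19/36}+T^{-3/4}\sqrt{|j|}\big)\quad(j\ne0),\qquad H(0)=z+O(T^{-1/4}). \tag{21}$$

### Evolution of the correlation

Fix a small $\alpha>0$. For $q\in(2\pi/n)\mathbb Z$ with $|q|\le T^{\alpha-1/2}\ln T$, define

$$Y=\sum_je^{\mathrm iqj}\hat y_j,\qquad \Gamma=\sum_je^{\mathrm iqj}\hat g_j,\qquad S=\frac{\langle|Y|^2\rangle}n.$$

The Fourier transform of $H$ is $\hat H=\langle\bar Y\Gamma\rangle/n$, which is real. The variable $Y$ is unaffected by a change of phase, because the means $\ell_j$ change by an alternating sequence.

Let $\omega=2(1-\cos q)$. The drift of $Y$ is $-\omega\Gamma$, and each jump changes $Y$ by an amount of squared modulus $\omega$. Thus, exactly,

$$\frac{dS}{dt}=-2\omega\left[\hat H-z-\tfrac12\langle\hat g_0+\hat g_1\rangle\right]. \tag{22}$$

To close this equation, take $W(\eta)=y_j(\eta)\bar Y(\eta+e_j)U$ in Eq. 17, with $U$ independent of $\eta_j$ and $\eta_k$. Moving a particle from $k$ to $j$ changes $Y$ by at most $|q||j-k|$, so

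$$\langle(c_j\hat y_j-y_j\hat g_k)\bar YU\rangle\lesssim|j-k|\big(T^{-3/4}\sqrt n+|q|\big)\|U\|.$$

Let $L$ be an even integer close to $T^{3/8}$. Let $\mu_j$ and $\mu_j'$ be the averages of $\hat g$ over the first and second groups of $L$ sites to the right of $j$. Apply the last estimate with $U=1$ and then with $U=\mu_j$. Since $\langle y_j\mu_j\mu_j'\bar Y\rangle\lesssim\sqrt n/L$, we find

$$\langle\hat y_j\bar Y\rangle=\kappa_j\langle\mu_j\bar Y\rangle+O(T^{\alpha-1/8}).$$

Multiply by $e^{\mathrm iqj}/n$ and sum over $j$. Because $L$ is even, $\sum_j\kappa_je^{\mathrm iqj}\mu_j$ equals $\Gamma/D$ plus a linear form with coefficients $O(|q|L)$. Therefore

$$\hat H-z=D(S-\chi)+O(T^{\alpha-1/8}),\qquad \chi=\frac zD=\Lambda^2x+\frac{\Lambda^2}4-\frac\Lambda2. \tag{23}$$

The last equality follows from $z\kappa_i=\ell_i(\ell_i-1)$.

Put $t_*=T^{1-16\alpha}$. For $t\ge t_*$, the hidden powers of $T/t$ are at most $T^{C\alpha}$, with $C$ independent of $\alpha$. For small enough $\alpha$, Eqs. 22 and 23 give

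$$\frac{dS}{dt}=-2\omega D(S-\chi)+O(\omega T^{-2\alpha}).$$

The damping bounds the accumulated error by $O(T^{-2\alpha})$.

It remains to treat the first $t_*$ units of each phase, or the whole phase if it is shorter. The estimates here lose only logarithms. Summation by parts and regularity give $Y\lesssim(1+n|q|)\sqrt n\lesssim T^{1/4+\alpha}$. By Eq. 13, the change in $Y$ is $\lesssim n|q|t_*^{1/4}\lesssim T^{1/4-3\alpha}$. Hence $S$ changes by $O(T^{-2\alpha})$.

Over the same interval, the solution of $dS/dt=-2\omega D(S-\chi)$ changes by $\lesssim\omega t_*T^{2\alpha}\lesssim T^{-12\alpha}$. This linear equation therefore describes every phase to accuracy $O(T^{-2\alpha})$.

Initially $S=\Lambda^2x_0+\Lambda^2/4-\Lambda/2$, by independence. Solving phase by phase gives, at the final time,

$$\hat H-z=D_M\Lambda^2\sum_{m=1}^M(x_{m-1}-x_m)e^{-2\omega\Theta_m}+O(T^{-2\alpha}). \tag{24}$$

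### The response formula

Let $\lambda=T^{1/2-\alpha}$ and define $h(j)=n^{-1}\sum_qe^{-\lambda^2q^2}e^{\mathrm iqj}$, summing over all ring wave numbers in $(-\pi,\pi]$. By Poisson summation, $h$ differs negligibly from a normalized Gaussian of width $\sqrt2\lambda$. Parseval's identity gives

$$\sum_jh(j)H(j)-z\,h(0)=\frac1n\sum_qe^{-\lambda^2q^2}\big[\hat H(q)-z\big]. \tag{25}$$

We have $h(0)\lesssim1/\lambda$ and $V\lesssim T^{-5/18}$. By Eq. 21, the left side of Eq. 25 is $V/D_M+O(T^{-1/2-\alpha/2})$ for small $\alpha$.

On the right side, wave numbers outside the range of Eq. 24 contribute negligibly. The error in Eq. 24 contributes $O(T^{-2\alpha}/\lambda)=O(T^{-1/2-\alpha})$. Every $\Theta_m$ is comparable to $T$, because $t_M\ge cT$. Using $\omega=q^2+O(q^4)$ and Poisson summation again,

$$\frac1n\sum_qe^{-\lambda^2q^2-2\omega\Theta_m}=\frac{1+O(T^{-2\alpha})}{\sqrt{8\pi\Theta_m}}.$$

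Consequently,

$$V=D_M^2\Lambda^2\sum_{m=1}^M\frac{x_{m-1}-x_m}{\sqrt{8\pi\Theta_m}}+O(T^{-1/2-\alpha/2}).$$

Insert this in Eq. 20, and use

$$f_+-\varphi_M=\frac{\langle\hat y_0\rangle}\Lambda,\qquad \kappa_++\kappa_-=\frac2D,\qquad \frac{\kappa_+\kappa_-}{c_+c_-}=\frac{(\ell_+\ell_-)^3}{a^2b^2}.$$

The resulting coefficient is $G_M$ of Eq. 4. Taking any $\delta<\alpha/2$ absorbs the logarithms and proves Eq. 5.
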